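\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumitem}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Pol}{\mathcal P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Bounded and infinitely connected basins of attraction]{Bounded and infinitely connected basins of attraction for K\"onig's and Traub's methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that under Traub's root-finding algorithm the immediate basin of attraction of a simple root of a polynomial can be bounded and infinitely connected. This disproves both parts of a conjecture of Canela, Evdoridou, Garijo and Jarque. The same happens for every damped Traub method with positive parameter and for every K\"onig method of order $\sigma\geq3$, including Halley's, on open sets of polynomials of every large degree. We also prove that for $z(z^d-1)$ the immediate basin of $0$ under K\"onig's method is bounded for all but finitely many pairs $d,\sigma\geq 3$.
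\end{abstract}

\maketitle

\section{Introduction}

A root-finding algorithm turns a complex polynomial $p$ into a rational map $F_p$ of the Riemann sphere $\hat\C$ for which every simple root $\alpha$ of $p$ is an attracting fixed point. The speed of the algorithm near $\alpha$ is a local matter. Deciding where to start it is a global one, governed by the shape of the basin of attraction
$$
A_{F_p}(\alpha)=\{z\in\hat\C \ |\ F_p^n(z)\to\alpha \text{ as } n\to\infty\}
$$
and above all of the immediate basin $A^\star_{F_p}(\alpha)$, its connected component containing $\alpha$.

For Newton's map $N_p(z)=z-p(z)/p'(z)$ the picture is well understood. Przytycki \cite{Prz} proved that the immediate basins of the roots are simply connected and unbounded, and Shishikura \cite{Shi} that the whole Julia set is connected. From the first two properties Hubbard, Schleicher and Sutherland \cite{HSS} derived a set of starting points, depending only on the degree, which finds all roots of any suitably normalized polynomial.

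One would like to know whether these properties survive in faster algorithms. Two classical generalizations of Newton's method are K\"onig's method of order $\sigma$ (see \cite{BH}) and the damped Traub method with parameter $\delta$ (see \cite{Tra,CEGJ}),
$$
K_{p,\sigma}(z)=z+(\sigma-1)\frac{(1/p)^{(\sigma-2)}(z)}{(1/p)^{(\sigma-1)}(z)}
\qquad\mbox{and}\qquad
T_{p,\delta}(z)=N_p(z)-\delta\,\frac{p(N_p(z))}{p'(z)}.
$$
Newton's method is the case $\sigma=2$, and also the case $\delta=0$. The cases $\sigma=3$ and $\delta=1$ are Halley's and Traub's methods, both of order three.

Canela, Evdoridou, Garijo and Jarque \cite{CEGJ} conjectured that, for every polynomial $p$ of degree at least two and every root $\alpha$, the set $A^\star_{T_{p,1}}(\alpha)$ is simply connected and unbounded. They proved this, for all $\delta\in[0,1]$, when $p$ is quadratic or of the form $z^n-\beta$. Canela, Garijo and Jarque \cite{CGJ} confirmed the conjecture for the family
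$$
p_d(z)=z(z^d-1),\qquad d\geq2 .
$$
Polynomials with two distinct roots are studied in \cite{CCG}, where disconnected Julia sets are found for $\delta<-4$ and $\delta>12$.

For Halley's method applied to $p_d$, it is shown in \cite{CGJ} that all immediate basins of roots are simply connected and that the one of $0$ is bounded exactly when $d\geq5$. Liu, Pal and Ponnusamy \cite{LPP} also found bounded immediate basins in this family, and asked whether K\"onig's method of a given order $\sigma>3$ can have one. Honorato \cite{Hon} proved that the Julia set of K\"onig's method of order $\sigma\geq3$ need not be connected. For other members of the Chebyshev--Halley family see \cite{Par,NP}.

We prove two theorems. Let $\Pol$ be the space of all complex polynomials with the topology of uniform convergence on compact subsets of $\C$.

\begin{thmA}
K\"onig's methods have the following properties.
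\begin{itemize}
\item[(a)] The set $A^\star_{K_{p_d,\sigma}}(0)$ is bounded for all but finitely many pairs $(d,\sigma)$ with $d,\sigma\geq3$.
\item[(b)] Let $p$ be any polynomial with simple roots, and let $\alpha$ be a root in the interior of their convex hull. Then $A^\star_{K_{p,\sigma}}(\alpha)$ is bounded for all large $\sigma$.
\item[(c)] Let $\sigma\geq3$ and $m\geq1$. Every $p$ in an open and dense subset of $\Pol$ has at least $m$ simple roots $\alpha$ for which $A^\star_{K_{p,\sigma}}(\alpha)$ is bounded and infinitely connected.
\end{itemize}
\end{thmA}

\begin{thmB}
Let $\delta>0$ and $m\geq1$. Every $p$ in an open and dense subset of $\Pol$ has at least $m$ simple roots $\alpha$ for which $A^\star_{T_{p,\delta}}(\alpha)$ is bounded and infinitely connected. In particular, both assertions of the conjecture in \cite{CEGJ} are false.
\end{thmB}

An open subset of $\Pol$ containing $p$ contains $p+\varepsilon z^n$ for each $n$ and all small $\varepsilon$. So the examples in Theorems A(c) and B fill a non-empty open set of polynomials of each sufficiently large degree, and they can be taken with simple roots only. The density refers to $\Pol$, where degrees are unbounded, and we do not claim it in any fixed degree. The proofs give no explicit bound on the degree, and they do not decide the conjecture for cubics, for instance.

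Theorem A answers the question of \cite{LPP} for every order. By \cite{CGJ}, the pairs $(3,3)$ and $(4,3)$ are among the exceptions in (a). Statement (c) implies Honorato's theorem; what we claim as new there is that boundedness and infinite connectivity occur together, and generically. Theorem B shows that along the segment $0\leq\delta\leq1$ from Newton to Traub, each of Przytycki's two properties holds for all polynomials only at $\delta=0$.

Our examples are obtained by approximating model functions by polynomials, a technique which in complex dynamics goes back to \cite{EL}. For Traub's method the key point is that $T_{p,\delta}(z)$ involves the value of $p$ at a second point $N_p(z)$, and this value can be changed almost without changing $p$ near $z$. We also borrow two familiar devices: high powers of a polynomial defining a lemniscate, used in \cite{LY} to prescribe shapes of Julia sets, and the addition of a pole with a small coefficient, as in \cite{McM}. The relation between K\"onig's methods of large order and Voronoi cells, which underlies Theorem A(b), is due to Buff and Henriksen \cite{BH}.

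Section \ref{section:prelim} collects the tools common to both families. Theorem A is proved in Section \ref{section:A} and Theorem B in Section \ref{section:B}.

\section{Preliminaries}\label{section:prelim}

We refer to \cite{Mil} for rational iteration. We use that the immediate basin of an attracting fixed point is either simply or infinitely connected \cite[Theorem 8.9]{Mil}. We write $D(z,r)$ for open discs, $\D=D(0,1)$, and $U\Subset V$ when $\overline U$ is a compact subset of $V$.

In this section $F$ is K\"onig's method of some order $\sigma\geq3$ or the damped Traub method with some $\delta>0$. Both commute with affine changes of variable, do not change when $p$ is multiplied by a constant, and have the simple roots of $p$ as superattracting fixed points. The function $Q_j=p^{j+1}(1/p)^{(j)}$ is a polynomial in $p,p',\dots,p^{(j)}$, and
\begin{equation}\label{eq:Q}
K_{p,\sigma}=z+(\sigma-1)\,p\,Q_{\sigma-2}/Q_{\sigma-1}.
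\end{equation}
We call $z$ \emph{regular} if $Q_{\sigma-1}(z)\neq0$ in K\"onig's case, and if $p'(z)\neq0$ in Traub's case. Near a compact set of regular points, $F_p$ depends continuously on $p\in\Pol$. We apply the same formulas to functions other than polynomials wherever they make sense.

A \emph{barrier} for a rational map $R$ is a bounded open set $W\subset\C$ with $R(\partial W)\cap\overline W=\emptyset$. A barrier for $F_p$ is \emph{regular} if all its boundary points are. In that case it is a barrier for all polynomials near $p$ as well.

\begin{lemma}[\bf Barriers]\label{lem:barrier}
Let $\alpha$ be an attracting fixed point of a rational map $R$.
\begin{enumerate}[label=(\alph*)]
\item If a barrier $W$ contains $\alpha$, then $A^\star_R(\alpha)\subset W$.
\item Let $U\Subset V$ be bounded domains with $\alpha\in U$, and let $W$ be the component of $R^{-1}(V)$ containing $\alpha$. If $W\cap\partial U=\emptyset$, then $W$ is a barrier.
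\end{enumerate}
\end{lemma}

\begin{proof}
A path which starts at $\alpha$ and leaves $W$ meets $\partial W$, so its image again starts at $\alpha$ and leaves $W$. Hence $R^n$ cannot converge uniformly to $\alpha$ on such a path, which proves (a). In (b) we have $W\subset U$ and $R(\partial W)\subset\partial V$.
\end{proof}

The hypothesis in (b) will always be checked by contradiction, using the next observation. Note that a closed Jordan domain in $\C\setminus\{0\}$ lies in the interior of another one, so the lemma tolerates small errors.

\begin{lemma}[\bf High powers]\label{lem:powers}
Let $\Delta$ be a closed disc with centre $z_*$, and let $\beta_n\subset\Delta$ be paths joining points $z_n\to z_*$ to $\partial\Delta$. Let $h_n\to h$ uniformly on $\Delta$ be holomorphic functions, and let $m_n\to\infty$ be integers. If all the values $h_n(z)^{m_n}$, $z\in\beta_n$, lie in a fixed closed Jordan domain $C\subset\C\setminus\{0\}$, then $h$ is constant.
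\end{lemma}

\begin{proof}
There is a bounded continuous branch of the logarithm on $C$. On $\beta_n$ the continuous function $h_n\exp(-\log(h_n^{m_n})/m_n)$ takes values in the $m_n$th roots of unity, so it is constant. Thus the diameter of $h_n(\beta_n)$ tends to $0$, and $h$ takes the value $h(z_*)$ on every small circle centred at $z_*$.
\end{proof}

We need three classical theorems about a compact set $X\subset\C$ with connected complement (see \cite{Gai} and \cite[Theorem 5.5.8]{Ran}). By Runge's theorem, a function holomorphic near $X$ is a uniform limit of polynomials on $X$. By Mergelyan's theorem, it suffices that the function be continuous on $X$ and holomorphic in its interior. By Hilbert's lemniscate theorem, for every bounded neighbourhood $V$ of $X$ there is a polynomial $L$ with $X\subset\{|L|<1\}$ and $\{|L|\leq1\}\subset V$. Filling in holes, Runge's theorem also applies on an arbitrary compact set $X$ to a rational function whose finite poles lie in the unbounded component of $\C\setminus X$. The following consequence of Mergelyan's theorem is standard.

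\begin{lemma}[\bf Approximation with derivatives]\label{lem:mergelyan}
Let $S\subset\C$ be a connected compact set with connected complement, made of finitely many disjoint smooth closed Jordan domains and finitely many smooth arcs attached to them at end points. Let $f$ be holomorphic in $\inte S$, and assume that $f,f',\dots,f^{(r)}$ exist and are continuous on $S$, where on the arcs we differentiate with respect to $z$ along the arc. Then there are polynomials $q_n$ with $q_n^{(j)}\to f^{(j)}$ uniformly on $S$ for $0\leq j\leq r$.
\end{lemma}

\begin{proof}
Approximate $f^{(r)}$ and integrate $r$ times from a base point. Every point of $S$ is reached by a path in $S$ of uniformly bounded length.
\end{proof}

Finally we reduce Theorems A(c) and B to the construction of one example. We call a non-empty open set $\mathcal L\subset\Pol$ a \emph{loop set} if there is an open disc $B$ such that each $p\in\mathcal L$ has exactly one root $\alpha_p$ in $B$, this root is simple, and $A^\star_{F_p}(\alpha_p)$ contains a Jordan curve in $\C$ surrounding a pole of $F_p$.

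\begin{lemma}[\bf One example is enough]\label{lem:generic}
Assume that there are a loop set $\mathcal L$ and $p_*\in\mathcal L$ such that $\alpha_{p_*}$ lies in a regular barrier for $F_{p_*}$. Then, for each $m$, every $p$ in an open and dense subset of $\Pol$ has $m$ simple roots with bounded and infinitely connected immediate basins.
\end{lemma}

\begin{proof}
There are $r,\varepsilon>0$, with $B\subset D(0,r)$, such that every $p$ in the open set
$$
\mathcal O=\Big\{p\in\Pol \ \Big|\ \max_{|z|\leq r}|p-p_*|<\varepsilon\Big\}
$$
belongs to $\mathcal L$ and has $\alpha_p$ in a barrier. For such $p$ the set $A^\star_{F_p}(\alpha_p)$ is bounded. Being forward invariant, it contains no pole. It contains a curve separating a pole from $\infty$, so it is not simply connected, and hence it is infinitely connected.

Consider the polynomials $p$ for which there are points $a_1,\dots,a_m$, at mutual distances greater than $2r$, with $p(\,\cdot+a_j)\in\mathcal O$ for all $j$. They have the required roots and form an open set. This set is dense: given a polynomial $q$ and a closed disc, choose the $a_j$ far from the disc and apply Runge's theorem to the function equal to $q$ near that disc and to $p_*(z-a_j)$ near $\overline{D(a_j,r)}$.
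\end{proof}

\section{Proof of Theorem A}\label{section:A}

We begin with a fixed order, and show that a ring of many new roots traps the immediate basins of all the old ones.

\begin{proposition}\label{prop:ring}
Let $\sigma\geq3$, let $q$ be a polynomial with all its roots in $\D$, and let $p(z)=q(z)(1-z^d)$. For all large $d$ the roots of $q$ lie in a regular barrier for $K_{p,\sigma}$.
\end{proposition}

\begin{proof}
For $j\geq1$ put $S_j(w)=\sum_{n\geq1}n^jw^n=w+O(w^2)$. Since $\sigma-2\geq1$, we can fix $\varepsilon\in(0,1/3)$ such that $S_{\sigma-1}\neq0$ and $\re(S_{\sigma-2}/S_{\sigma-1})>1/2$ on $|w|=\varepsilon$. For large $d$ the disc $W=D(0,\varepsilon^{1/d})$ contains the roots of $q$. Writing $w=z^d$, we have
$$
\frac{q(z)}{p(z+zt/d)}=\frac1{1-we^t}+o(1)\qquad (d\to\infty)
$$
uniformly for $z\in\partial W$ and $|t|\leq1$. Differentiating at $t=0$ gives $q(z)(z/d)^j(1/p)^{(j)}(z)=S_j(w)+o(1)$ for $j\geq1$. Hence $\partial W$ consists of regular points, and on it
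$$
K_{p,\sigma}(z)=z\left(1+\frac{\sigma-1}{d}\left(\frac{S_{\sigma-2}(w)}{S_{\sigma-1}(w)}+o(1)\right)\right).
$$
So $|K_{p,\sigma}(z)|>|z|$ on $\partial W$ for large $d$.
\end{proof}

Next we let the order grow. If $p$ has simple roots $\alpha_j$, then $1/p=\sum_j c_j/(z-\alpha_j)$ with $c_j=1/p'(\alpha_j)$. Differentiating, we find that $K=K_{p,\sigma}(z)$ satisfies
\begin{equation}\label{eq:partial}
\sum_j c_j\,\frac{K-\alpha_j}{(z-\alpha_j)^{\sigma}}=0 .
\end{equation}

\begin{proposition}\label{prop:voronoi}
Let $p$ have simple roots, and let $\alpha$ be a root in the interior of their convex hull. Then $A^\star_{K_{p,\sigma}}(\alpha)$ is bounded for all large $\sigma$.
\end{proposition}

\begin{proof}
The Voronoi cell of $\alpha$, that is, the set of points having $\alpha$ as a nearest root, is convex, contains no other root, and is compact by hypothesis. Let $U$ and $V$ be its open $\varepsilon$- and $2\varepsilon$-neighbourhoods. Choose $\varepsilon$ so that $\overline V$ contains no other root and $\partial U$ avoids the finitely many points having three or more nearest roots. Let $W_\sigma$ be the component of $K_{p,\sigma}^{-1}(V)$ containing $\alpha$. By Lemma \ref{lem:barrier} it is enough to exclude that, along a sequence $\sigma\to\infty$, there are points $z_\sigma\in W_\sigma\cap\partial U$ converging to some $z_*$.

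The root $\alpha$ is not nearest to $z_*$. So we can pick two roots $\alpha_1,\alpha_2\neq\alpha$ such that $|z_*-\alpha_1|<|z_*-\alpha_j|$ for $j\neq1,2$. Let $\Delta$ be a closed disc centred at $z_*$, free of roots, on which these inequalities persist. On $W_\sigma\cap\Delta$ we have $K\in V$, and \eqref{eq:partial} gives
$$
\left(\frac{z-\alpha_1}{z-\alpha_2}\right)^{\sigma}=-\frac{c_1(K-\alpha_1)}{c_2(K-\alpha_2)}+o(1).
$$
The M\"obius function of $K$ on the right maps $\overline V$ onto a closed Jordan domain in $\C\setminus\{0\}$. Since $W_\sigma$ contains a path from $z_\sigma$ to $\alpha\notin\Delta$, this contradicts Lemma \ref{lem:powers}.
\end{proof}

\begin{proposition}\label{prop:pd}
The set $A^\star_{K_{p_d,\sigma}}(0)$ is bounded for all but finitely many pairs $d,\sigma\geq3$.
\end{proposition}

\begin{proof}
Each $\sigma$ occurs in only finitely many exceptional pairs by Proposition \ref{prop:ring}, and so does each $d$ by Proposition \ref{prop:voronoi}. It remains to exclude a sequence of exceptional pairs with $d\to\infty$ and $\sigma\to\infty$.

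Let $U=D(0,1-2/d)$ and $V=D(0,1-1/d)$. By Lemma \ref{lem:barrier}, the component $W$ of $K_{p_d,\sigma}^{-1}(V)$ containing $0$ meets $\partial U$. As $W$ is invariant under conjugation and under rotation by $2\pi/d$, it does so at a point with argument in $[0,\pi/d]$. In the coordinate $\zeta=d(z-1)$ a subsequence of these points converges to $\zeta_*=-2+it$ with $0\leq t\leq\pi$. Let $\Delta$ be the closed disc of radius $1/10$ about $\zeta_*$.

In this coordinate the roots of unity are $\zeta_k=d(e^{2\pi ik/d}-1)$, $-d/2<k\leq d/2$. They satisfy $4|k|\leq|\zeta_k|\leq2\pi|k|$, and $\zeta_k\to2\pi ik$ for each $k$. Hence, for large $d$,
$$
\left|\frac{\zeta}{\zeta-\zeta_k}\right|\leq\min\left\{\frac23,\frac2{|k|}\right\}\qquad\mbox{for }\zeta\in\Delta,\ k\neq0,1 .
$$
On $W$ the quantity $\xi=d(K-1)$ has $\re\xi\leq-1$. We have $c_j=-1$ at the root $0$ and $c_j=1/d$ at the others, so \eqref{eq:partial} becomes
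$$
\sum_k\left(1-\frac{\zeta_k}{\xi}\right)\left(\frac{\zeta}{\zeta-\zeta_k}\right)^\sigma=\frac{d^2K}{\xi}\left(\frac{\zeta}{dz}\right)^\sigma .
$$
At the points of $W$ with $\zeta\in\Delta$, the right-hand side and the sum of the terms with $k\neq0,1$ tend to $0$ uniformly, and the term $k=0$ equals $1$. Therefore
$$
\left(\frac{\zeta-\zeta_1}{\zeta}\right)^\sigma=-\left(1-\frac{2\pi i}{\xi}\right)+o(1).
$$
For $\re\xi\leq-1$ the number $1-2\pi i/\xi$ lies in $\overline{D(1+\pi i,\pi)}$, which omits $0$. This contradicts Lemma \ref{lem:powers}.
\end{proof}

We turn to connectivity. The model is a M\"obius map having a fixed point of multiplier $\sigma$, the multiplier of K\"onig's map at a simple zero of $(1/p)^{(\sigma-2)}$.

\begin{proposition}\label{prop:loopK}
K\"onig's method of order $\sigma\geq3$ has a loop set.
\end{proposition}

\begin{proof}
Fix $s\in(\sigma/2,\sigma-1)$, let $R$ be large, and put $S=D_0\cup I\cup D_1$, where
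$$
D_0=\overline{D(-R,R+s)},\qquad I=[s,\sigma-1],\qquad D_1=\overline{D(\sigma+1,2)}.
$$
Define a continuous map $\Phi:S\to\hat\C$ by taking $\Phi=-R$ on $D_0$, $\Phi(z)=\sigma/(\sigma+1-z)$ on $D_1$, and $\Phi$ affine on $I$. It maps $X=D_0\cup I\cup\partial D_1$ into $[-R,0]\cup\overline{D(0,\sigma/2)}\subset\inte D_0$.

We construct $f$ with $K_{f,\sigma}=\Phi$. On $D_0$ let $g=R/(z+R)$ and $h=g^{(\sigma-2)}$, so that
\begin{equation}\label{eq:ode}
\frac{h'}{h}=\frac{\sigma-1}{\Phi-z}.
\end{equation}
Continue $h$ along $I$ as a solution of \eqref{eq:ode}. There $h\neq0$, and $|h|$ decreases because $\Phi(z)<z$. On $D_1$, equation \eqref{eq:ode} is solved by
$$
h=c\,\frac{z-\sigma}{(z-1)^{\sigma}},\qquad h'=c\,(\sigma-1)\frac{\sigma+1-z}{(z-1)^{\sigma+1}},
$$
and we choose $c\neq0$ so that $h$ is continuous at $\sigma-1$. By \eqref{eq:ode}, $h'$ is continuous at both ends of $I$. Extend $g$ to $I\cup D_1$ by integrating $h$ from $s$ a total of $\sigma-2$ times, with the initial values given by $g|_{D_0}$.

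As $R\to\infty$ we have $g(s)\to1$ and $g^{(j)}(s)\to0$ for $j\geq1$. In particular $h(s)\to0$, since $\sigma\geq3$. Hence $h\to0$ and $g\to1$ uniformly on $I\cup D_1$. Fix $R$ so that $g$ has no zeros there. Then $f=1/g$ satisfies the hypotheses of Lemma \ref{lem:mergelyan} with $r=\sigma-1$, it equals $1+z/R$ on $D_0$, all points of $X$ are regular for it, and $K_{f,\sigma}=z+(\sigma-1)h/h'=\Phi$.

Let $\mathcal L$ be the non-empty open set of polynomials $p$ with $|p^{(j)}-f^{(j)}|<\varepsilon$ on $S$ for $0\leq j\leq\sigma-1$. If $\varepsilon$ is small, each $p\in\mathcal L$ has exactly one root $\alpha_p$ in $\inte D_0$, which is simple, and by \eqref{eq:Q} the map $K_{p,\sigma}$ sends $X$ into $\inte D_0$. By the Schwarz lemma all of $D_0$ is attracted to $\alpha_p$, so the connected set $X$ lies in the immediate basin. By Hurwitz's theorem $(1/p)^{(\sigma-1)}$ has a zero near $\sigma+1$, where $(1/p)^{(\sigma-2)}$ does not vanish. This is a pole of $K_{p,\sigma}$ surrounded by $\partial D_1$.
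\end{proof}

\begin{proof}[Proof of Theorem A]
Statements (a) and (b) are Propositions \ref{prop:pd} and \ref{prop:voronoi}. For (c), take $q$ in the loop set $\mathcal L$ just constructed, and $r$ so large that $D(0,r/2)$ contains $S$ and the roots of $q$. For large $d$ the polynomial $p_*=q\cdot(1-(z/r)^d)$ belongs to $\mathcal L$. By Proposition \ref{prop:ring}, rescaled, its root $\alpha_{p_*}=\alpha_q$ lies in a regular barrier. Lemma \ref{lem:generic} concludes.
\end{proof}

\section{Proof of Theorem B}\label{section:B}

Fix $\delta>0$ and write $T_f=T_{f,\delta}$. From the definition and $N_f'=ff''/(f')^2$ we get (compare \cite[Section 2]{CEGJ})
\begin{equation}\label{eq:T}
T_f=z-\left(1+\delta\frac{f\circ N_f}{f}\right)\frac{f}{f'},
\qquad
T_f'=\left(1+\delta\frac{f\circ N_f}{f}-\delta\frac{f'\circ N_f}{f'}\right)N_f' .
\end{equation}
Let $c$ be a zero of $p'$, for a non-constant polynomial $p$. If $p(c)=0$, then $T_p(c)=c$. Otherwise $c$ is a pole of $T_p$, because $(p\circ N_p)/p'$ has there a pole of higher order than $N_p$.

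We first construct barriers and then a loop set. The next lemma says that, when building a barrier, we may ignore the points which Newton's map sends out of the domain of the model function.

\begin{lemma}[\bf Closing a barrier]\label{lem:closing}
Let $U\Subset D$ be Jordan domains. Let $f$ be holomorphic in $D$, with a simple zero $\alpha\in U$ and with $f'\neq0$ on $\partial U$. Assume that
\begin{equation}\label{eq:closing}
z\in\partial U \ \mbox{ and } \ N_f(z)\in D\quad\Longrightarrow\quad T_f(z)\notin D .
\end{equation}
Then there are polynomials $p$, arbitrarily close to $f$ on $\overline U$, whose simple root near $\alpha$ lies in a regular barrier for $T_p$.
\end{lemma}

\begin{proof}
Take a Jordan domain $V$ with $U\Subset V\Subset D$. By Runge's theorem $f$ is a locally uniform limit in $D$ of polynomials $g$ of degree at least two. By compactness, those far enough in the sequence have $g'\neq0$ on $\partial U$ and satisfy
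\begin{equation}\label{eq:closing2}
z\in\partial U \ \mbox{ and } \ N_g(z)\in\overline V\quad\Longrightarrow\quad T_g(z)\notin\overline V .
\end{equation}
Fix such a $g$, as close to $f$ on $\overline U$ as we wish. Take a polynomial $L$ with $\overline U\subset\{|L|<1\}$ and $\{|L|\leq1\}\subset V$, and set
$$
g_n=g+L^n,\qquad N_n=N_{g_n},\qquad T_n=T_{g_n},
$$
where $L^n$ is the $n$th power. Then $g_n\to g$ uniformly near $\overline U$. Let $W_n$ be the component of $T_n^{-1}(V)$ containing the root of $g_n$ near $\alpha$. We claim that $W_n\cap\partial U=\emptyset$ for large $n$.

Otherwise, along a subsequence, there are $z_n\in W_n\cap\partial U$ with $z_n\to z_*$. On a small closed disc $\Delta$ centred at $z_*$ we have $N_n\to N_g$ uniformly. On $W_n\cap\Delta$, where $T_n\in V$, the definition of $T_n$ gives
\begin{equation}\label{eq:Ln}
L(N_n)^n=\delta^{-1}g_n'\cdot(N_n-T_n)-g(N_n)=\delta^{-1}g'\cdot(T_g-T_n)+o(1).
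\end{equation}
The right-hand side is bounded. Evaluating at $z_n$ we obtain $|L(N_g(z_*))|\leq1$. So $N_g(z_*)\in V$, and $T_g(z_*)\notin\overline V$ by \eqref{eq:closing2}. Thus $\delta^{-1}g'(z_*)(T_g(z_*)-\overline V)$ is a closed Jordan domain omitting $0$. If $\Delta$ is small and $n$ is large, the values in \eqref{eq:Ln} lie in a fixed, slightly larger one, and $W_n\cap\Delta$ contains a path from $z_n$ to $\partial\Delta$. By Lemma \ref{lem:powers} the function $L\circ N_g$ is constant, which is impossible as $\deg g\geq2$. This proves the claim.

By Lemma \ref{lem:barrier}(b), $W_n$ is a barrier for large $n$. It is regular because $T_n(\partial W_n)\subset\partial V$, so that $\partial W_n$ contains neither poles nor fixed points.
\end{proof}

\begin{proposition}\label{prop:barrierT}
Let $q$ be a polynomial with a simple root $\alpha$, and let $r>|\alpha|$. There are polynomials $p$, arbitrarily close to $q$ on $\overline{D(0,r)}$, whose simple root near $\alpha$ lies in a regular barrier for $T_p$.
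\end{proposition}

\begin{proof}
After enlarging $r$ and rescaling, we may assume that $r=1/2$ and that all roots of $q$ lie in $D(0,1/2)$. Fix $M>\max\{|zq'/q| : 1/2\leq|z|\leq1\}$.

Let $J$ be the arc obtained from $[0,1]$ by replacing a short interval centred at $e^{-1-\delta}$ with a half circle inside $D(0,e^{-1})$. If $|y|=1$ and $e^{-y}\in J$, then $y=1$ and so $e^{-(1+\delta)y}\notin J$. By compactness we can choose a smooth Jordan domain $H\subset\D$, which contains $0$ and coincides with $\D$ near $1$, so close to $J$ that
\begin{equation}\label{eq:hook}
\mbox{no $y$ with $|y|=1$ has both } e^{-y}\in\overline H \mbox{ and } e^{-(1+\delta)y}\in\overline H .
\end{equation}
Let $P$ map $H$ conformally onto the right half plane, with $P(0)=1$ and $P(1)=\infty$. It is continuous on $\overline H\setminus\{1\}$ and, by reflection, has a simple pole at $1$. Hence
\begin{equation}\label{eq:G}
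G(w):=\int_0^w\frac{P(t)-1}{t}\,dt=O\big(1+\big|\log|1-w|\big|\big),\qquad w\in H .
\end{equation}
For a large integer $k$ consider the Jordan domain $D=\{z \mid z^k\in H\}\subset\D$ and the function
$$
f(z)=q(z)\exp\left(\frac Mk\,G(z^k)\right),\qquad z\in D.
$$
As $k\to\infty$, $\partial D$ tends to the unit circle and $f\to q$ uniformly on $\overline{D(0,1/2)}$. Moreover,
$$
N_f(z)=z\left(1-\frac1{\Lambda(z)}\right),\qquad\mbox{where}\quad \Lambda(z):=\frac{zf'(z)}{f(z)}=\frac{zq'(z)}{q(z)}-M+MP(z^k).
$$
We estimate these maps on two sets.

First, let $z\in\partial D$ with $z^k\neq1$. The functions $\Lambda$ and $N_f$ extend continuously to such points. There $\re P(z^k)=0$, so $\re\Lambda<0$ and
$$
|N_f(z)|^2=|z|^2\left(1+\frac{1-2\re\Lambda}{|\Lambda|^2}\right)>|z|^2\left(1+\frac1{|\Lambda|^2}\right).
$$
If $z^k$ is in a fixed small neighbourhood of $1$, then $|z|=1$. Otherwise $\Lambda$ is bounded independently of $k$, while $|z|\to1$. In both cases $|N_f(z)|>1$ for large $k$.

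Second, let $z\in D$ with $|P(z^k)|=k/M$, and put $y=k/(MP(z^k))$, so that $|y|=1$. Uniformly in such $z$, the quantity $|1-z^k|$ is comparable to $1/k$, and $1/\Lambda=y/k+O(k^{-2})$. Therefore
$$
N_f(z)^k=e^{-y}+o(1).
$$
Suppose that $N_f(z)\in D$. Since $e^{-y}$ stays away from $1$, estimate \eqref{eq:G} gives
$$
\frac{f(N_f(z))}{f(z)}=\frac{q(N_f(z))}{q(z)}\exp\left(O\left(\frac{\log k}{k}\right)\right)=1+o(1).
$$
By \eqref{eq:T} we get $T_f(z)=z\big(1-(1+\delta+o(1))y/k\big)$, and so
$$
T_f(z)^k=e^{-(1+\delta)y}+o(1).
$$
As $N_f(z)^k\in H$, property \eqref{eq:hook} and compactness show that $T_f(z)\notin D$ for large $k$.

Now fix a large $k$ and then a small $s>0$, and consider the Jordan domain
$$
U=\{z\in D \ |\ \re P(z^k)>s,\ |P(z^k)|<k/M\}\Subset D .
$$
It contains $\overline{D(0,1/2)}$. On the part of $\partial U$ where $\re P(z^k)=s$, the first estimate and continuity give $\Lambda\neq0$ and $|N_f|>1$, so $N_f\notin D$. The second estimate applies on the rest of $\partial U$. Thus $f'\neq0$ on $\partial U$ and \eqref{eq:closing} holds, and Lemma \ref{lem:closing} finishes the proof.
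\end{proof}

This already yields roots with bounded immediate basin. To obtain a loop set we look for a curve $\gamma$ around a pole whose image under Traub's map lies in a region where the function is almost linear, so that the next iterate is close to a root. Our model will be a rational function, and in order to apply Runge's theorem its poles must not be enclosed by $\gamma$ or by its images. We start with the unit circle and
$$
f_0(z)=e^{z^2/4},\qquad N_0(z):=N_{f_0}(z)=z-\frac2z,\qquad T_0(z):=T_{f_0}(z)=N_0(z)-\frac{2\delta}{z}\,e^{z^{-2}-1},
$$
and we shall cut the image curve open by attaching a thin finger to the circle at $z=1$. Put $\|x+iy\|=(x^2+y^2/9)^{1/2}$ and $E_t=\{z \mid \|z\|\leq1+t\}$.

\begin{lemma}[\bf The Gaussian model]\label{lem:gauss}
On $\partial\D$ we have $\|N_0\|=1$ and $\|T_0\|>1$. The only point of $\partial\D$ which $T_0$ maps to $(-\infty,0]$ is $z=1$. Moreover, $N_0(1)=-1$, $N_0'(1)=3$, $T_0(1)=t_0:=-1-2\delta$ and $T_0'(1)=3(1+2\delta)$.
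\end{lemma}

\begin{proof}
For $z=e^{i\theta}$ put $\beta=\theta+\sin2\theta$ and $\rho=2\delta e^{\cos2\theta-1}$. Then
$$
N_0=-\cos\theta+3i\sin\theta,\qquad T_0-N_0=\rho\,(-\cos\beta+i\sin\beta).
$$
The scalar product of these two vectors associated with $\|\cdot\|$ equals
$$
\rho\left(\cos\theta\cos\beta+\tfrac13\sin\theta\sin\beta\right)=\tfrac\rho3\big(2\cos(\beta-\theta)+\cos(\beta+\theta)\big)\geq\tfrac\rho3(2\cos1-1)>0,
$$
so $\|T_0\|>\|N_0\|=1$. If $0<\theta<\pi$, then $0<\beta<\pi$ and $\im T_0>0$. The lower half circle is symmetric, and $T_0(-1)>0$. The values at $1$ are read from the formulas.
\end{proof}

We fix some constants, depending only on $\delta$.
\begin{itemize}
\item Choose $\kappa\in(0,1/10)$ with $\|T_0\|>1+4\kappa$ on $\partial\D$, and put $b=1+\kappa$.
\item Choose $\vartheta\in(0,\pi/4)$ so small that $\re((z-t_0)/v)>0$ on $E_{3\kappa}$, where $v=e^{i\vartheta}$. Then choose $a>0$ so small that the open disc with diameter $[t_0,t_0+v/a]$ contains $E_{3\kappa}$.
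\item Let $\Sigma=\{\zeta\neq0 \mid |\arg(\zeta/v)|<\pi/2-\vartheta/2\}$. This open convex cone contains $1$, $v$, and some number $u$ with $\re u=-1$, which we fix.
\item Let $\Theta(x)=1+\delta+2\delta/(x+1)$. As $\int_1^b\Theta<\kappa(1+2\delta)$, we can choose $\lambda$ with
\begin{equation}\label{eq:lambda}
3<\lambda\kappa<4\qquad\mbox{and}\qquad\lambda\int_1^b\Theta(x)\,dx<3(1+2\delta).
\end{equation}
\end{itemize}
We also write
$$
X_0=\partial\D\cup[1,b],\qquad A=\{z\in\C \mid \|z\|\geq1+2\kappa\},\qquad B=D(5i,1),\qquad z_0=-3ib .
$$
Note that $\overline B\subset A$ and $\overline B\cap E_{3\kappa}=\emptyset$. In the next lemma, Newton's map sends the segment $[1,b]$ into the ellipse $E_0$ and out again, while its image under Traub's map does not cross back over the image of the circle.

\begin{lemma}[\bf A rational model]\label{lem:model}
There are $\eta\in(0,\kappa)$ and a rational function $g$, with no finite pole other than $z_0$, such that the following hold with $w=N_g(b)$ and $t_1=T_g(b)$.
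\begin{enumerate}[label=(\alph*)]
\item The function $g$ has no zeros in $\overline\D$ and exactly one in $\overline B$, which is simple and lies in $B$. Its derivative has a zero in $\D$ and none in $X_0\cup[i,4i]\cup A$.
\item $N_g(A)\cup T_g(A)\subset D(5i,1/4)$. For $1\leq y\leq4$, the points $N_g(iy)$ and $T_g(iy)$ lie on the imaginary axis strictly above $iy$.
\item $N_g(X_0)\subset\inte E_\eta$ and $T_g(X_0)\cap E_{3\kappa}=\emptyset$. Moreover $\re w<-1$, and $\re w<\re N_g$ on $\partial\D$.
\item $N_g'$ and $T_g'$ map $[1,b]$ into $\Sigma$, and $\re T_g'(1)>0$. Both $N_g'(b)$ and $T_g'(b)$ make an angle less than $\vartheta/4$ with $v$.
\item Let $\tau$ be the union of the half line $T_g(1)+(-\infty,0]$, the arc $T_g([1,b])$, and the horizontal segment going right from $t_1$ to $\partial E_{3\kappa}$. Then $\tau$ lies in $\{\re z<-1,\ |\im z|<1\}$ and is disjoint from $\inte E_{3\kappa}$ and from $T_g(\partial\D\setminus\{1\})$. The open disc with diameter $[t_1,t_1+v/a]$ contains $E_{3\kappa}$.
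\end{enumerate}
\end{lemma}

\begin{proof}
For small $\eta$ we define a function $f$ on $S=E_\eta\cup[-b,b]\cup[0,4i]\cup A$. On $E_\eta$ let $f=f_0$. Along the segments we prescribe $N_f$ as a $C^1$ function without fixed points, and continue $f$ by solving $f'/f=1/(z-N_f)$.

On $[1+\eta,b]$ let $N_f$ start at $N_0(1+\eta)$ and have the continuous derivative given by
$$
N_f'(1+\eta)=N_0'(1+\eta),\qquad N_f'=\lambda\eta u\ \mbox{ on }[1+\eta+\eta^2,b-\eta^2],\qquad N_f'(b)=\eta v,
$$
and by affine interpolation on the two remaining intervals. On $[-b,-1-\eta]$ define $f$ by the symmetry $f(-\bar z)=\overline{f(z)}$. For $3(1+\eta)\leq y\leq3(1+2\kappa)$ let $N_f(iy)=i\mu(y)$, where $\mu$ is a real $C^1$ function with $y<\mu(y)\leq5$, equal to $y+2/y$ near the lower end and to $5$ near the upper end. Near the upper end we then have $f(z)=c(5+iz)$ with $c>0$, and we use this formula on $A$. The functions $f,f',f''$ are continuous on $S$, and the symmetry holds on all of $S$.

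On $A$ we have $N_f=T_f=5i$. On $[1,5)$ the function $y\mapsto f(iy)$ is positive with negative derivative. So, for $1\leq y\leq4$, we have $N_f(iy)\in(iy,5i]$, and $T_f(iy)$ is imaginary and not below $N_f(iy)$.

We now examine $[1,b]$. All implied constants are independent of $\eta$. By construction,
\begin{equation}\label{eq:Nfinger}
N_f(x)=-1+3\eta+\lambda\eta u\,(x-1)+O(\eta^2),\qquad x\in[1+\eta,b].
\end{equation}
On $[1,1+\eta]$ the map $N_f=N_0$ is real and increasing. Hence on $[1,b]$ we have
$$
\|N_f\|=-\re N_f+O(\eta^2)\leq1+(\lambda\kappa-3)\eta+O(\eta^2).
$$
By \eqref{eq:lambda} and \eqref{eq:Nfinger}, for small $\eta$ we get $N_f(X_0)\subset\inte E_\eta$ and $\re N_f(b)<-1$. In particular $T_f$ is defined on $X_0$. Since $N_f=-1+O(\eta)$ on $[1,b]$, up to errors $O(\eta)$ we have there
$$
f(x)=\tfrac12e^{1/4}(x+1),\quad f'(x)=\tfrac12e^{1/4},\quad f(N_f(x))=e^{1/4},\quad f'(N_f(x))=-\tfrac12e^{1/4}.
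$$
So \eqref{eq:T} gives $T_f'=(\Theta+O(\eta))N_f'$. The values of $N_f'$ are non-zero and lie in the closed cone spanned by $1$ and $u$. Hence $f$ satisfies (d) for small $\eta$. Integrating,
\begin{equation}\label{eq:Tfinger}
T_f(x)=t_0+3(1+2\delta)\eta+\lambda\eta u\int_1^x\Theta+O(\eta^2),\qquad x\in[1+\eta,b],
\end{equation}
while on $[1,1+\eta]$ the map $T_f=T_0$ is real and increasing. Thus $T_f=t_0+O(\eta)$ on $[1,b]$, and $f$ satisfies (c). By \eqref{eq:lambda} and \eqref{eq:Tfinger} there is $C$, independent of $\eta$, such that
\begin{equation}\label{eq:cone}
|\im(T_f(x)-T_f(1))|<C\,\re(T_f(x)-T_f(1)),\qquad x\in(1,b].
\end{equation}

The complement of $S\cup\{\infty\}$ is connected and contains $z_0$. Apply Lemma \ref{lem:mergelyan} with $r=2$ to $f-c(5+iz)$ in the coordinate $1/(z-z_0)$. We obtain rational functions $g$, with no finite pole other than $z_0$, for which $g-f$, $(z-z_0)^2(g'-f')$ and $g''-f''$ are arbitrarily small on $S$. Replacing $g(z)$ with $\frac12\big(g(z)+\overline{g(-\bar z)}\big)$, we make $g$ real on the imaginary axis, which is then preserved by $N_g$ and $T_g$.

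For fixed $\eta$ and $g$ close enough to $f$, the map $N_g$ sends $X_0$ into $\inte E_\eta$, the segment $[i,4i]$ into the positive imaginary axis, and $A$ into $B$. These three sets lie in $S$. Consequently $N_g$ and $T_g$ approximate $N_f$ and $T_f$ uniformly on $[i,4i]\cup A$ and, by \eqref{eq:T}, together with their first derivatives on $X_0$. With Hurwitz's theorem this gives (a)--(d). As $T_f'(1)>0$, inequality \eqref{eq:cone} also passes to $g$.

It remains to prove (e). We may assume $T_g=t_0+O(\eta)$ on $[1,b]$. For small $\eta$ this gives all assertions except the one about $T_g(\partial\D\setminus\{1\})$. By \eqref{eq:cone}, $\tau$ lies in the double cone
$$
|\im(z-T_g(1))|\leq C\,|\re(z-T_g(1))|.
$$
The curve $T_0(e^{i\theta})$ has a vertical tangent at $\theta=0$, and $T_g$ is $C^1$-close to $T_0$ on $\partial\D$. So there is $\theta_0>0$, independent of $\eta$, with $T_g(e^{i\theta})\notin\tau$ for $0<|\theta|\leq\theta_0$. By Lemma \ref{lem:gauss}, the image of the rest of the circle keeps a definite distance from $(-\infty,0]$, whereas $\tau$ is within $O(\eta)$ of that half line.
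\end{proof}

The path $\tau$ will be the way out to infinity for the poles. The boundary of a thin finger around $[1,b]$ has an image which crosses $\tau$ only at $t_1$. We remove this last crossing by giving $g$ a small pole at $w$. Let $Z=\tau\cup E_{3\kappa}$, and let $\ell$ be the segment from $w$ to $\partial E_{2\kappa}$ in the direction $u$. Put
$$
g_\varepsilon(z)=g(z)+\frac{\varepsilon\,v\,g'(b)N_g'(b)}{\delta\,(z-w)},\qquad N_\varepsilon=N_{g_\varepsilon},\qquad T_\varepsilon=T_{g_\varepsilon}\qquad(\varepsilon>0).
$$

\begin{lemma}[\bf Opening the image curve]\label{lem:open}
For every small $\varepsilon>0$ there is a Jordan domain $\Omega\supset\D$, whose boundary $\gamma$ passes through $i$, such that $\overline\Omega\subset\inte E_{2\kappa}\cap\{\re z\geq-1,\ |\im z|\leq1\}$, $g_\varepsilon'\neq0$ on $\gamma$, and
$$
N_\varepsilon(\gamma)\subset E_\eta\setminus\ell,\qquad T_\varepsilon(\gamma)\cap Z=\emptyset .
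$$
The sets $T_\varepsilon(\gamma)$ are bounded independently of $\varepsilon$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:model}(d), $N_g'/v$ and $T_g'/v$ have positive real part on a thin convex neighbourhood $V$ of $[1,b]$, so $N_g$ and $T_g$ are univalent on $V$. Their increments along $[1,b]$ lie in $\Sigma$, and $1,u\in\Sigma$. Hence the two horizontal pieces of $\tau$ meet $T_g([1,b])$ only at its ends, and $\ell$ meets $N_g([1,b])$ only at $w$. If $V$ is thin enough, the corresponding preimages in $V$ of these three pieces lie in short arcs issuing from $1$, $b$ and $b$ in the directions
$$
-1/T_g'(1),\qquad 1/T_g'(b),\qquad u/N_g'(b).
$$
By (d), the first direction has negative real part and the other two have positive real part. Therefore
$$
V\cap T_g^{-1}(Z)\subset\D\cup[1,b]\cup\{\re z>b\},\qquad V\cap N_g^{-1}(\ell)\subset\{b\}\cup\{\re z>b\}.
$$
For $x$ near $b$ let $\Omega(x)=\D\cup\{0<\re z<x,\ |\im z|<h\}$, and put $\gamma_0=\partial\Omega(b)$. Fix $h>0$ so small that $\gamma_0\setminus\partial\D\subset V$, $\overline{\Omega(b)}\subset\inte E_{2\kappa}$, $g'\neq0$ on $\gamma_0$ and $N_g(\gamma_0)\subset\inte E_\eta$. Using the above inclusions, and (c) and (e) on the circular part of $\gamma_0$, we obtain
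\begin{equation}\label{eq:gamma0}
N_g(z)\notin\ell\quad\mbox{and}\quad T_g(z)\notin Z\qquad\mbox{for all } z\in\gamma_0\setminus\{b\}.
\end{equation}

As $w\notin\overline{\Omega(b)}$, on a fixed neighbourhood of $\gamma_0$ we have $g_\varepsilon'=g'+O(\varepsilon)$ and $N_\varepsilon=N_g+O(\varepsilon)$. If the neighbourhood is small, $N_\varepsilon-w$ has in it a single zero $b_\varepsilon=b+O(\varepsilon)$, which is simple. We take $\Omega=\Omega(\re b_\varepsilon-a\varepsilon)$, so that $|z-b_\varepsilon|\geq a\varepsilon$ on $\gamma=\partial\Omega$. Then $N_\varepsilon(\gamma)\subset E_\eta$ and, uniformly on $\gamma$,
\begin{equation}\label{eq:Teps}
T_\varepsilon(z)=T_g(z)-\frac{\varepsilon\,v\,g'(b)N_g'(b)}{g_\varepsilon'(z)(N_\varepsilon(z)-w)}+O(\varepsilon)
=T_g(z)-\frac{\varepsilon v}{z-b_\varepsilon}+O(\varepsilon).
\end{equation}
In particular $T_\varepsilon(\gamma)$ is uniformly bounded.

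Suppose that along a sequence $\varepsilon\to0$ there are points $z\in\gamma$ with $N_\varepsilon(z)\in\ell$ or $T_\varepsilon(z)\in Z$. By \eqref{eq:gamma0} and \eqref{eq:Teps} they tend to $b$, so $z=b_\varepsilon-a\varepsilon+is$ with real $s\to0$. We have
$$
N_\varepsilon(z)-w=(N_g'(b)+o(1))(-a\varepsilon+is).
$$
This is not a non-negative multiple of $u$, because $\re(u/N_g'(b))>0$. So $N_\varepsilon(z)\notin\ell$, and we must have $T_\varepsilon(z)\in Z$. Now \eqref{eq:Teps} reads
$$
T_\varepsilon(z)-t_1=is\,T_g'(b)+\frac{v}{a-is/\varepsilon}+O(\varepsilon+s^2).
$$
After passing to a subsequence, there are two cases.

If $s/\varepsilon$ has a finite limit, $T_\varepsilon(z)$ tends to a point other than $t_1$ on the circle with diameter $[t_1,t_1+v/a]$. But this circle meets the closed set $Z$ only at $t_1$. Indeed, $E_{3\kappa}$ and the last segment of $\tau$ without $t_1$ lie inside the circle, and the other points of $\tau\setminus\{t_1\}$ lie in $t_1-\Sigma$, which is outside.

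If $|s|/\varepsilon\to\infty$, then $T_\varepsilon(z)\to t_1$ and
$$
T_\varepsilon(z)-t_1=is\left(T_g'(b)+o(1)+\frac{\varepsilon}{s^2}\,(v+o(1))\right).
$$
By (d), this number is non-zero and makes an angle less than $\vartheta/2$ with $iv$ or $-iv$. So it does not belong to $\Sigma\cup(-\Sigma)\cup\{0\}$, a set which contains $\tau-t_1$. As $t_1\notin E_{3\kappa}$, we again have a contradiction.
\end{proof}

\begin{proposition}\label{prop:loopT}
The damped Traub method with parameter $\delta>0$ has a loop set.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:model}(a) and (b), for large $R$ the set $Y_0=[i,Ri]\cup\overline B$ contains no zero of $g'$ and is mapped into itself by $N_g$ and $T_g$. The map $T_g$ moves the points of $[i,4i]$ upwards by a definite amount until they enter $A$. So $T_g^n(Y_0)\subset D(5i,1/4)$ for some $n$. Let $Y$ be a thin closed metric neighbourhood of $Y_0$. Every holomorphic function $p$ sufficiently close to $g$ on $Y$ has exactly one zero $\alpha_p$ in $B$, which is simple, and satisfies
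\begin{equation}\label{eq:trap}
T_p(\overline B)\cup T_p^n(Y_0)\subset D(5i,1/2).
\end{equation}
Fix $\varepsilon$ so small that this applies to all functions near $g_\varepsilon$ and that Lemma \ref{lem:open} holds. The curves $T_\varepsilon(\gamma)$ stay in a compact subset of $A$. So we may also assume that on $T_\varepsilon(\gamma)$ we have $g_\varepsilon'\neq0$ and that $N_\varepsilon$ and $T_\varepsilon$ take there values in $D(5i,1/2)$. Finally, we may assume that $g_\varepsilon'$ has a zero in $\D$ and that $g_\varepsilon$ has none in $\overline\D$.

Consider the compact set
$$
X=\overline\Omega\cup N_\varepsilon(\gamma)\cup T_\varepsilon(\gamma)\cup Y .
$$
The set $\Pi=(A\cap E_{3\kappa})\setminus Y$ is an elliptic annulus with a thin strip about the positive imaginary axis removed, so it is connected. It meets $\tau$, $\ell$ and the segment $\ell_0=[z_0,-3(1+2\kappa)i]$. Thus
$$
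\Gamma=\Pi\cup\tau\cup\ell\cup\ell_0
$$
is connected and unbounded, and it contains $z_0$ and $w$, the only possible finite poles of $g_\varepsilon$. We check that $\Gamma\cap X=\emptyset$.
\begin{itemize}
\item $\Gamma\subset Z$, so $\Gamma$ misses $T_\varepsilon(\gamma)$.
\item Of the four pieces only $\ell$ meets $E_\eta$, so $\Gamma$ misses $N_\varepsilon(\gamma)\subset E_\eta\setminus\ell$.
\item $\Pi\subset A$, $\tau\cup\ell\subset\{\re z<-1\}$ and $\ell_0\subset\{\im z<-3\}$, so $\Gamma$ misses $\overline\Omega$.
\item $\tau\cup\ell\cup\ell_0$ is at positive distance from $Y_0$, so $\Gamma$ misses $Y$ if $Y$ was chosen thin enough.
\end{itemize}

By Runge's theorem, $g_\varepsilon$ is a uniform limit of polynomials on a compact neighbourhood $X'$ of $X$. Let $\mathcal L$ be the non-empty open set of polynomials $p$ with $|p-g_\varepsilon|<\varepsilon'$ on $X'$. If $\varepsilon'$ is small, every $p\in\mathcal L$ satisfies \eqref{eq:trap} and $T_p^2(\gamma)\subset B$. By the Schwarz lemma $\overline B$ is attracted to $\alpha_p$. Hence so is $\gamma\cup Y_0$, and this set is connected because $i\in\gamma$. Therefore $\gamma\subset A^\star_{T_p}(\alpha_p)$. By Hurwitz's theorem $p'$ has a zero in $\D\subset\Omega$ at which $p$ does not vanish. This is a pole of $T_p$ surrounded by $\gamma$.
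\end{proof}

\begin{proof}[Proof of Theorem B]
Take $q$ in the loop set $\mathcal L$ of Proposition \ref{prop:loopT}, and $r$ with $X'\subset D(0,r)$. Proposition \ref{prop:barrierT} provides $p_*\in\mathcal L$ whose root $\alpha_{p_*}$ lies in a regular barrier. The theorem follows from Lemma \ref{lem:generic}.
\end{proof}

\begin{thebibliography}{CEGJ23}

\bibitem[BH03]{BH} X.~Buff and C.~Henriksen. On K\"onig's root-finding algorithms. \emph{Nonlinearity} 16 (2003), 989--1015.

\bibitem[CCG26]{CCG} S.~Chatterjee, G.~Chakraborty and S.~Ghora. Dynamics of damped Traub's method applied to polynomials with two distinct roots. arXiv:2611.40910.

\bibitem[CEGJ23]{CEGJ} J.~Canela, V.~Evdoridou, A.~Garijo and X.~Jarque. On the basins of attraction of a one-dimensional family of root finding algorithms: from Newton to Traub. \emph{Math. Z.} 303 (2023). arXiv:2501.04450.

\bibitem[CGJ25]{CGJ} J.~Canela, A.~Garijo and X.~Jarque. Boundedness and simple connectivity of the basins of attraction for some numerical methods. arXiv:2507.22704.

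\bibitem[EL87]{EL} A.~Eremenko and M.~Lyubich. Examples of entire functions with pathological dynamics. \emph{J. London Math. Soc. (2)} 36 (1987), 458--468.

\bibitem[Gai87]{Gai} D.~Gaier. \emph{Lectures on Complex Approximation}. Birkh\"auser, 1987.

\bibitem[Hon13]{Hon} G.~Honorato. On the Julia set of K\"onig's root-finding algorithms. \emph{Proc. Amer. Math. Soc.} 141 (2013), 3601--3607.

\bibitem[HSS01]{HSS} J.~Hubbard, D.~Schleicher and S.~Sutherland. How to find all roots of complex polynomials by Newton's method. \emph{Invent. Math.} 146 (2001), 1--33.

\bibitem[LPP26]{LPP} G.~Liu, S.~Pal and S.~Ponnusamy. On the dynamics of Halley's method. \emph{Monatsh. Math.} (2026). arXiv:2508.00631.

\bibitem[LY19]{LY} K.~Lindsey and M.~Younsi. Fekete polynomials and shapes of Julia sets. \emph{Trans. Amer. Math. Soc.} 371 (2019), 8489--8511.

\bibitem[McM88]{McM} C.~McMullen. Automorphisms of rational maps. In \emph{Holomorphic Functions and Moduli I}, Springer, 1988, 31--60.

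\bibitem[Mil06]{Mil} J.~Milnor. \emph{Dynamics in One Complex Variable}, third edition. Princeton University Press, 2006.

\bibitem[NP26]{NP} T.~Nayak and P.~Phogat. Chebyshev's method applied to polynomials with rotational symmetry. arXiv:2609.02884.

\bibitem[Par23]{Par} D.~Paraschiv. Newton-like components in the Chebyshev--Halley family of degree $n$ polynomials. \emph{Mediterr. J. Math.} 20 (2023), article 149.

\bibitem[Prz89]{Prz} F.~Przytycki. Remarks on the simple connectedness of basins of sinks for iterations of rational maps. In \emph{Dynamical Systems and Ergodic Theory}, Banach Center Publ. 23, 1989, 229--235.

\bibitem[Ran95]{Ran} T.~Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.

\bibitem[Shi09]{Shi} M.~Shishikura. The connectivity of the Julia set and fixed points. In \emph{Complex Dynamics}, A K Peters, 2009, 257--276.

\bibitem[Tra64]{Tra} J.~F.~Traub. \emph{Iterative Methods for the Solution of Equations}. Prentice-Hall, 1964.

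\end{thebibliography}

\end{document}
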